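\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title{Minimum Cut of Directed Surface Graphs in $O(n\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a minimum cut of a weighted directed graph embedded on any fixed surface, orientable or not, can be found in $O(n\log\log n)$ time. This bound was known only for planar graphs. Already on the torus, the best previous bound was the $n^{1+o(1)}$ that holds for all sparse directed graphs. Our algorithm is a deterministic linear-time reduction to the planar problem, so any further speedup in the plane carries over to every surface.
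\end{abstract}

\section{Introduction}

Let $G$ be a directed graph with non-negative arc capacities. A \emph{cut} is a non-empty proper subset $S$ of the vertices, and its \emph{capacity} is the sum of the capacities of the arcs that leave $S$. A cut of smallest capacity is a \emph{minimum cut}. Mozes, Nikolaev, Nussbaum and Weimann~\cite{MNNW} proved that a minimum cut of a directed planar graph can be found in $O(n\log\log n)$ time. In this paper we remove the planarity hypothesis from their theorem: the same bound holds on every fixed surface.

Planar algorithms look for a single short cycle in the dual graph. On other surfaces, the dual of a minimum cut may consist of several cycles, and a short dual cycle need not separate anything. Minimum cut and shortest cycle thus become different problems.

\paragraph{Planar graphs.}
For undirected planar graphs, Chalermsook, Fakcharoenphol and Nanongkai~\cite{CFN} obtained a running time of $O(n\log^2n)$. Italiano et al.~\cite{INSW} lowered it to $O(n\log n\log\log n)$, and \L\k{a}cki and Sankowski~\cite{LS} to $O(n\log\log n)$. For directed planar graphs, Liang and Lu~\cite{LL} gave an $O(n\log n\log\log n)$-time algorithm, and the $O(n\log\log n)$ bound of~\cite{MNNW} is the best known for arbitrary capacities.

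\paragraph{Undirected surface graphs.}
Erickson, Fox and Nayyeri~\cite{EFN} (see also~\cite{CEFN}) extended the undirected planar bound to orientable surfaces of genus $g$, with running time $g^{O(g)}n\log\log n$. They cut the dual open along shortest paths. An exchange argument shows that an optimal solution crosses these paths only a few times, so all crossing patterns can be tried, as in the work of Kutz~\cite{Kutz}. The exchange argument traverses shortest paths in both directions, and is not available in directed graphs. A recent preprint~\cite{GH} gives a linear-time algorithm for all undirected graphs.

\paragraph{Directed surface graphs.}
Mozes et al.~\cite{MNNW} also treat shortest cycles on surfaces, and point out that those algorithms do not yield a minimum cut. Chambers, Erickson and Nayyeri~\cite{CEN} compute a single maximum $st$-flow on a fixed orientable surface in near-linear time for polynomially bounded integer capacities. For the global problem one had to use algorithms for general directed graphs. Cen et al.~\cite{Cen} reduced it to $\tilde O(\sqrt n)$ maximum flows, and Fleischmann, Li, Saranurak and Wang~\cite{FLSW} recently solved it in almost-linear time. To our knowledge, not even an $n\log^{O(1)}n$ bound was known on any surface other than the sphere.

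\paragraph{Our results and techniques.}
Let $T(n)$ bound the time to find a minimum cut in a directed planar graph of size $n$, where $T(n)/n$ is non-decreasing. By~\cite{MNNW} we may take $T(n)=O(n\log\log n)$.\footnote{That algorithm needs unique shortest paths, which are enforced by a random or a deterministic perturbation; see~\cite{MNNW,EFL}. Our reduction needs no such assumption.}

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices and arcs and with non-negative real capacities, embedded on a surface of Euler genus $g$, orientable or not. Finding a minimum cut of $G$ reduces deterministically, in $2^{\poly(g)}n$ time, to finding minimum cuts in directed planar graphs of total size $2^{\poly(g)}n$. In particular, it takes $2^{\poly(g)}\,n\log\log n$ time.
\end{theorem}

Two obstacles have to be overcome. The first is that a directed minimum cut can spiral around the surface and cross a dual shortest path many times. The number of crossing patterns is then not bounded in terms of $g$. Our main contribution is a way to cut the surface open \emph{along} the spirals of the minimum cut, without knowing that cut. We add up $O(g)$ distance functions and show that the level curves of the sum follow all but $\poly(g)$ turns of the spiral, with no error accumulating from turn to turn. Level curves of dual distances go back to Hassin's flow algorithm~\cite{Hassin}.

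The second obstacle is that the shortest cycles in the right homotopy classes may cancel one another and bound the empty set. A similar difficulty occurs in~\cite{EFN}. We resolve it by computing a second-best solution in each class.

Theorem~\ref{thm:main} does not lower the planar bound, and we leave open whether linear time is possible. It shows that this question has the same answer on every fixed surface. Our dependence on $g$ is also worse than the $g^{O(g)}$ of~\cite{EFN}.

\paragraph{Shortest cycles.}
For a shortest directed cycle on an orientable surface, the bounds in~\cite{MNNW} are $O(g^2n\log n)$ and $O(gn\log^2n)$. In Section~\ref{sec:girth} we obtain $g^{O(g)}n\log\log n$. This is much easier than Theorem~\ref{thm:main}.

\section{Preliminaries}

\paragraph{Basic concepts.}
Capacities are only added, subtracted and compared. Let $\lambda$ be the capacity of a minimum cut, and let $M$ exceed the total capacity. We assume $\lambda>0$, since a strong connectivity test handles the other case. We take the embedding to be cellular and the surface not to be the sphere. We also assume $n\ge2^g$, as otherwise any polynomial algorithm is fast enough. Shortest path trees then take linear time~\cite{HKRS,TM}.

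We view each arc as an edge with two opposite \emph{darts}, and give the backward dart capacity $0$. Walks and paths are sequences of darts, and $P[u,v]$ is the part of $P$ from $u$ to $v$. Until Section~\ref{sec:girth}, a \emph{cycle} of darts is simple and has at least three edges. In a connected simple plane graph with non-negative dart lengths, a shortest cycle is given by a minimum cut of the dual (see~\cite{LL}). We refer to finding one as a \emph{planar call}.

\paragraph{The dual graph.}
Fix a vertex $t$. We run the algorithm on $G$ and on its reverse, so we may assume that some minimum cut avoids $t$. Using edges of capacity $0$, we triangulate all faces of length more than three, add two parallel copies of every edge, and add a small loop at $t$ inside a face of length two. The dual is now simple, has maximum degree three, and has a pendant edge inside the face $t$.

If the surface is orientable, let $\Sigma$ be the surface and let $k=1$. Otherwise let $\Sigma$ be its orientable double cover and let $k=2$. The genus of $\Sigma$ is at most $g$. Let $\Gamma$ be the lift of the dual graph to $\Sigma$. Over each vertex of $G$ lie $k$ faces of $\Gamma$. Those over $t$ are the \emph{root faces}. The lifts of the pendant edge are the \emph{stubs}, and their endpoints of degree one are the \emph{tips}.

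For a dart $d$ of $\Gamma$, let $\varphi(d)$ be the dart of $G$ whose lift crosses $d$ from left to right. The length $\ell(d)$ is the capacity of $\varphi(d)$.

\paragraph{Circulations and certificates.}
We describe directed cuts by integer circulations in the dual, as in~\cite{CEN,CFNcount}. A \emph{circulation} is an integer function $z$ on darts that changes sign under reversal and has net outflow zero at every vertex. Its \emph{weight} is
\[
\wt z=\sum_d\ell(d)\max\{z(d),0\}.
\]
Weight is subadditive. A closed walk defines a circulation whose weight is at most the length of the walk. Every circulation $z$ is a sum of cycles that use only darts with $z(d)>0$, and their lengths add up to $\wt z$. For an integer function $\alpha$ on the faces, $\partial\alpha$ is the circulation whose value on $d$ is $\alpha$ on the left of $d$ minus $\alpha$ on its right.

Summing over preimages turns a circulation $z$ into a function $\varphi(z)$ on the darts of $G$, and turns $\alpha$ into a function $\varphi(\alpha)$ on the vertices of $G$. For an integer function $\beta$ on the vertices of $G$, let $\delta\beta(uv)=\beta(u)-\beta(v)$. Then $\varphi(\partial\alpha)=\delta\varphi(\alpha)$. We call $z$ a \emph{certificate} if $\varphi(z)=\delta\beta\neq0$ for some $\beta$. In this case, counting dart by dart gives
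\begin{equation}\label{eq:coarea}
\sum_{\min\beta<j\le\max\beta}\operatorname{capacity}\{v:\beta(v)\ge j\}\ \le\ \wt z .
\end{equation}

\begin{observation}\label{obs:cert}
In linear time one can test whether $z$ is a certificate, and if so find a cut of capacity at most $\wt z$. Hence certificates have weight at least $\lambda$. If $\alpha\ge0$ is non-zero and vanishes on the root faces, then $\partial\alpha$ and $-\partial\alpha$ are certificates.
\end{observation}

\paragraph{The cut we look for.}
For the analysis, fix an inclusion-minimal minimum cut $S$ with $t\notin S$. Both $S$ and its complement are weakly connected, since otherwise the capacity of $S$ would be at least $2\lambda$. Let $U$ be the union of the closed faces of $\Gamma$ over $S$. As $\Gamma$ has maximum degree three, $U$ is a subsurface. Its boundary $\partial U$ consists of disjoint cycles, which we direct with $U$ on the left. Their total length is $k\lambda$. They split $\Sigma$ into at most four parts, so there are at most $g+3$ of them.

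If $k=1$, let $C_1,\dots,C_h$ be these cycles. If $k=2$, each boundary curve of $S$ on the original surface is two-sided and so has two lifts, and we let $C_1,\dots,C_h$ consist of one lift of each. In both cases $C_1+\dots+C_h$ is a certificate, and $\sum_i\ell(C_i)=\lambda$.

\paragraph{Cut graphs.}
A \emph{cut graph} is a graph on $\Sigma$ whose complement is an open disk. We obtain cut graphs from tree--cotree decompositions~\cite{Epp,EW}. Take a cellularly embedded graph in which the tips have degree one, and a spanning tree of it. Choose a spanning tree of the dual that crosses no edge of the first tree. At most $2g$ edges are used by neither, and these are called \emph{leftover}. The \emph{cut graph of the tree} consists of the leftover edges and of the tree paths from one tip to their endpoints and to the other tip, if any. It is a union of $O(g)$ paths. Its only leaves are the tips, and it has $O(g)$ vertices of degree other than two.

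\paragraph{Frames and covers.}
A \emph{frame} is a cut graph $Y$ with $O(g)$ vertices and edges, in general position with respect to $\Gamma$, that has a vertex inside each root face and crosses each edge of $\Gamma$ at most $\poly(g)$ times. The \emph{word} of a curve is the sequence of its signed crossings with the edges of $Y$, after cancelling adjacent inverse letters. Let $\Sigma^*$ be $\Sigma$ without the vertices of $Y$. Its fundamental group is free on the edges of $Y$, and two paths with the same ends are homotopic in $\Sigma^*$ exactly when their words agree.

For a word $w$, let $\Sigma_w$ be the cover of $\Sigma^*$ defined by the cyclic group $\langle w\rangle$. It is a plane if $w$ is empty and an open annulus otherwise. The lifts of a vertex $v$ are the pairs $(v,\langle w\rangle u)$, where $u$ is a word. A dart $vv'$ with word $u'$ lifts to darts from $(v,\langle w\rangle u)$ to $(v',\langle w\rangle uu')$. Let $\Gamma_w$ be the graph induced by the lifts with $|u|\le K$, where $K=\poly(g)$ is fixed in Lemma~\ref{lem:frame}. It is a simple plane graph of size $2^{\poly(g)}n$. We apply $\varphi$ and the term certificate to circulations of $\Gamma_w$ by first projecting them to $\Gamma$, which does not increase weight.

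For non-empty $w$, each circulation of $\Gamma_w$ has a \emph{winding number} around the annulus, signed so that the closed lift of $w$ has winding number $1$. Cycles have winding number $-1$, $0$ or $1$, and we call the last kind \emph{positive}. For empty $w$, all winding numbers are $0$.

\begin{lemma}\label{lem:layers}
A non-zero circulation $z$ of winding number $0$ in $\Gamma_w$ is a sum of certificates $z_1,\dots,z_r$ of winding number $0$, called its \emph{layers}, such that $r\ge\max_dz(d)$, $\sum_j\wt{z_j}=\wt z$, and
\begin{equation}\label{eq:convex}
\sum_j\bigl(\wt{y+z_j}-\wt y\bigr)\le\wt{y+z}-\wt y\qquad\text{for every circulation }y.
\end{equation}
If $z$ is a cycle, or the difference of two disjoint positive cycles, then $r=1$. If $z$ lies in one component of $\Gamma_w$ and that component has a positive cycle, then a layer can be found in linear time.
\end{lemma}

\section{The Algorithm}

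The algorithm has three steps. The first finds a frame in which the minimum cut has short words.

\begin{lemma}\label{lem:frame}
For some $K=\poly(g)$, one planar call of size $O(n)$ and $\poly(g)\,n$ further time suffice to compute a frame with the following property. Every walk that goes at most once around a cycle of $\partial U$ has a word of length at most $K$.
\end{lemma}

The second step computes a list $L_w$ of circulations for every word $w$ of length at most $K$. For the empty word, the list holds a shortest cycle of $\Gamma_w$, if there is one. For the other words we want a shortest positive cycle. In general this is a directed minimum $st$-cut problem. Mozes et al.~\cite{MNNW} observed that such a problem becomes easier when its answer is a global minimum cut. The next lemma is a variant of their observation.

\begin{lemma}\label{lem:short}
Let $w$ be non-empty and let $H$ be a subgraph of $\Gamma_w$. Suppose that $H$ has a positive cycle of length at most $\lambda$. In linear time and with planar calls of total size $O(|H|)$, we can find either a shortest positive cycle of $H$, or a certificate of winding number $0$ and weight $\lambda$.
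\end{lemma}

The procedure does not need to know $\lambda$. If the hypothesis fails, it returns some circulation or nothing, within the same time. To guard against cancellation, we add alternatives to the list.

\begin{lemma}\label{lem:list}
Let $w$ be non-empty. In linear time and with planar calls of total size $O(|\Gamma_w|)$, we can compute a list $L_w$ of at most three circulations such that, for every positive cycle $C$ with $\ell(C)\le\lambda$, one of the following holds:
\begin{enumerate}
\item[(i)] $L_w$ contains a certificate of weight $\lambda$;
\item[(ii)] $L_w$ contains $C$;
\item[(iii)] $L_w$ contains two circulations of winding number $1$ and weight at most $\ell(C)$ whose images under $\varphi$ differ.
\end{enumerate}
\end{lemma}

The third step projects all the lists to $\Gamma$ and forms every sum of at most $g+3$ of their members, with repetitions allowed. It extracts a cut from each sum that is a certificate, and returns the best one.

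\subsection{Spirals, and a frame that follows them}\label{sec:frame}

To see the difficulty in Lemma~\ref{lem:frame}, let $\Sigma$ be a torus and let $U$ be an annulus. A directed cycle of length zero may pass through $U$ many times, always in the same direction. This cycle bounds nothing, so its length does not contradict the minimality of $S$. A shortest path tree may follow it, and the cut graph of the tree then slices $U$ into many thin rectangles. We nevertheless begin with this cut graph. We then build curves that run lengthwise through the rectangles, and assemble the frame from them.

\paragraph{A first cut graph.}
Compute a shortest path tree of $\Gamma$ rooted at a tip, and let $X$ be its cut graph. Give each dart $uv$ the \emph{reduced length} $\ell(uv)+\dist(u)-\dist(v)\ge0$, where $\dist$ is the distance from the root. This preserves the lengths of closed walks and the weights of circulations. Tree darts that point away from the root get length zero.

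Call the leftover edges and the stubs \emph{special}. The \emph{corners} are the endpoints of special edges and the vertices of degree other than two in $X$. They split $X$ into $O(g)$ paths, called \emph{branches}. Each branch is a special edge or a directed path of reduced length zero.

Cutting $\Sigma$ along $X$ gives a closed disk $D$, which carries a simple plane graph of maximum degree three. Each branch appears twice on the boundary of $D$, and these copies are the \emph{sides}. For a non-special branch, the zero-length path runs counterclockwise on one copy, its \emph{entry side}, and clockwise on the other, its \emph{exit side}. Let $m=O(g)$ be the number of entry sides. We direct each entry side $\sigma$ counterclockwise and denote its last vertex by $o_\sigma$.

\paragraph{The potential.}
Give the darts of $D$ their reduced lengths, except that the darts of the stubs and the clockwise darts of the entry sides get length $M$. Find a shortest cycle of $D$ by a planar call, and let $\Lambda$ be the smaller of its length and $M$. A cycle shorter than $M$ uses no stub, so it encloses no root face. Observation~\ref{obs:cert} therefore gives $\Lambda\ge\lambda$.

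Lower every length that exceeds $\Lambda$ to $\Lambda$. Then triangulate each face by a new central vertex, giving length $\Lambda$ to all new darts. Denote the resulting lengths by $\ell'$. Every cycle still has $\ell'$-length at least $\Lambda$. Define
\[
\pi(v)=\sum_{\text{entry sides }\sigma}\dist_{\ell'}(o_\sigma,v).
\]
For every walk $Q$ from $u$ to $v$ in $D$,
\begin{equation}\label{eq:lip}
\pi(v)-\pi(u)\le m\,\ell'(Q).
\end{equation}
In particular, $\pi$ is non-increasing along each entry side.

\paragraph{Level curves.}
A \emph{level} is an integer multiple of $\Lambda/2$. On every edge $uv$, place a mark for each level $\theta$ with $\pi(u)<\theta\le\pi(v)$, in the order of the levels. In every triangle, join the two marks of the same level. This produces disjoint curves. We keep those that start on an entry side, and call them \emph{level curves}. At most one curve of each level starts on a given entry side.

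A curve of level $\theta$ splits $D$ into a \emph{high part} and a \emph{low part}. Every edge it crosses has an end with $\pi\ge\theta$ in the high part and an end with $\pi<\theta$ in the low part. Going counterclockwise along the boundary, we pass from the high part to the low part at the start of the curve, and back at its end. Hence the end is not on an entry side.

\paragraph{Links.}
The \emph{nodes} are the corners and the midpoints of the edges of $X$. Let $x$ be the midpoint of a dart $uu'$ of an entry side $\sigma$, and let $\theta(x)$ be the unique level with
\begin{equation}\label{eq:level}
\pi(u)-\tfrac34\Lambda<\theta(x)\le\pi(u)-\tfrac14\Lambda .
\end{equation}
We draw a directed curve in $D$, the \emph{link} of $x$, from $x$ to a node that we call its \emph{target}. If $\pi(o_\sigma)\ge\theta(x)$, the link runs beside $\sigma$ to the corner $o_\sigma$. Otherwise a curve of level $\theta(x)$ starts on $\sigma$ after $u$; we place the marks of an entry edge after its midpoint, so it starts after $x$. The link then runs beside $\sigma$ until it reaches this curve, follows it, and ends at the midpoint of the edge where the curve ends. The link \emph{passes} the vertices of $\sigma$ beside which it runs, including $o_\sigma$ in the first case.

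Since $\theta(x)$ is non-increasing along $\sigma$, the links can be drawn with disjoint interiors: a link that starts later stays closer to $\sigma$, and links that follow the same level curve run in parallel. The nodes, the half-edges of $X$ and the links thus form a graph $N$ that is cellularly embedded on $\Sigma$.

\paragraph{The frame.}
A \emph{basin} is a connected component of the graph formed by the nodes and the links alone. At most one link leaves each node. So each basin is either a tree directed toward a node that has no link, or contains exactly one closed sequence of links, which we call an \emph{orbit}. Take all links except one from each orbit, and add half-edges to get a spanning tree of $N$. Let $Y_0$ be the cut graph of this tree. The frame $Y$ is obtained from $Y_0$ by suppressing the nodes of degree two and moving the drawing slightly into general position. The tips become vertices of $Y$ inside the root faces.

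\subsection{Correctness}

We first derive correctness from Lemmas~\ref{lem:frame} and~\ref{lem:list}. Since the algorithm only outputs cuts, it suffices to show that one of its sums is a certificate of weight at most $\lambda$.

Let $w_i$ be the word of $C_i$, read from any of its vertices. By Lemma~\ref{lem:frame}, $|w_i|\le K$ and $C_i$ lifts to a cycle of $\Gamma_{w_i}$. If $w_i$ is empty, then the shortest cycle of $\Gamma_{w_i}$ has length at most $\lambda$ and is a certificate by Lemma~\ref{lem:layers}, so we are done. Otherwise the lift is positive, and we are done if case (i) of Lemma~\ref{lem:list} holds for it.

In the remaining case, start from the certificate $C_1+\dots+C_h$ and replace its terms one at a time by list members of no greater weight. In case (ii) the term stays as it is. In case (iii) there are two choices. Each differs from the lift of $C_i$ by a circulation of winding number $0$, so by Lemma~\ref{lem:layers} the image of the new sum under $\varphi$ still has the form $\delta\beta$. The two images differ, so at least one is non-zero, and we make that choice. The final sum is a certificate of weight at most $\sum_i\ell(C_i)=\lambda$.

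We now set out the structure behind Lemma~\ref{lem:frame}; the proofs are in Section~\ref{sec:proofs}. A \emph{patch} is a connected component of $U$ after cutting along $X$. By the degree bound on $\Gamma$, the patches are disjoint subsurfaces of $D$ bounded by cycles. A \emph{gate} is a maximal subpath of a branch, with at least one edge, all of whose edges have $U$ on both sides. Each gate appears twice on the boundaries of patches. A copy on an entry or exit side is an \emph{entry gate} or \emph{exit gate}.

A \emph{strand} is a non-empty path of darts of $\partial U$ that leads from one gate to the next on the boundary of a patch. Darts of $\partial U$ are not stubs, and on the boundary of a patch they never run clockwise along the boundary of $D$. So none of them was raised to length $M$, and their total $\ell'$-length is at most $k\lambda\le2\Lambda$.

A \emph{band} is a patch that is a disk, contains no corner, and has exactly two gates, an entry gate and an exit gate. It is \emph{light} if its two strands have total $\ell'$-length at most $\Lambda/(8m)$. A light band from side $\sigma$ to side $\tau$ is \emph{good} if another light band from $\sigma$ to $\tau$ lies further along $\sigma$. A strand is \emph{bad} if it does not belong to a good band.

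\begin{claim}\label{cl:bad}
There are $O(g^2)$ bad strands.
\end{claim}

\begin{claim}\label{cl:track}
A link that starts in the entry gate of a good band ends in the exit gate of that band.
\end{claim}

\begin{claim}\label{cl:count}
(a) The links that pass a given vertex of $D$ have at most three distinct targets. (b) If there is a walk from $p$ to $q$ of $\ell'$-length at most $2\Lambda$, then at most $4m^2$ level curves have $p$ in their low part and $q$ in their high part.
\end{claim}

Claim~\ref{cl:track} is the heart of the matter. It lets a path of links follow $U$ through any number of consecutive good bands.

\subsection{Analysis}\label{sec:analysis}

Building the frame takes one planar call and $m+1$ shortest path computations. By~\eqref{eq:lip}, each edge carries $O(m)$ marks. We can therefore locate all values $\pi(v)$ among the levels by walking along a spanning tree, and trace the level curves, in $O(gn)$ time. One scan of each entry side gives the targets, and hence the embedded graph $N$, which has size $O(n)$.

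Only the links of $Y_0$ are drawn explicitly. Every node has degree $O(g)$ in $Y_0$, so $O(g)$ of these links share a target. Thus each level curve is followed by $O(g)$ of them, and by Claim~\ref{cl:count}(a) each vertex is passed by $O(g)$ of them. It follows that $Y$ crosses each edge of $\Gamma$ at most $\poly(g)$ times, and that the words of all darts are computed in $\poly(g)\,n$ time.

There are $2^{\poly(g)}$ words of length at most $K$. Two words $u,u'$ define the same coset exactly when $u'u^{-1}$ is a power of $w$, and the exponents of these powers give the winding numbers. So each $\Gamma_w$ is built in $2^{\poly(g)}n$ time, and the second step makes planar calls of total size $2^{\poly(g)}n$. The third step examines $2^{\poly(g)}$ sums in linear time each. This proves Theorem~\ref{thm:main}.

\section{Deferred Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:layers}}

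Call a face of $\Gamma_w$ \emph{bounded} if its closure in $\Sigma_w$ is compact. Such a face is made of finitely many lifts of faces of $\Gamma$. None of these contains a vertex of $Y$, so none is a root face. By Observation~\ref{obs:cert}, the boundary of a non-empty set of bounded faces is a certificate in either orientation.

Since $z$ has winding number $0$, we have $z=\partial\alpha$ for an integer function $\alpha$ supported on bounded faces. The layers are the boundaries of the non-empty sets $\{\alpha\ge j\}$ and the reversed boundaries of the non-empty sets $\{\alpha\le-j\}$, for $j\ge1$. On a dart with $z(d)\ge0$, exactly $z(d)$ layers have value $1$ and the others have value $0$. This gives the bound on $r$ and the identity for the weights. It also gives~\eqref{eq:convex}, because the contribution of an edge to the weight is a convex function of the value on that edge.

A cycle of winding number $0$ bounds a disk, and two disjoint positive cycles bound an annulus, so these cases have one layer. In a component with a positive cycle, the two unbounded faces are those whose boundary walks have non-zero winding number. A search of the dual from these faces finds $\alpha$.\qed

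\subsection{Proof of Lemma~\ref{lem:short}}

We treat each component that has two unbounded faces separately, and keep the shortest of the cycles returned by the planar calls. So assume that $H$ is connected. Let $P$ be a shortest path from a vertex of one unbounded face to a vertex of the other. As in Reif's algorithm~\cite{Reif}, cut the annulus open along $P$. The resulting plane graph $H'$ has two copies $P^0$ and $P^1$ of $P$, named so that a path from a vertex of $P^0$ to its twin on $P^1$ projects to a closed walk of winding number $1$. Join each vertex of $P^1$ to its twin by a \emph{rung} of length $0$, whose reverse has length $M$. The new graph $H''$ is planar, and we find a shortest cycle $Z$ in it.

Let $\mu\le\lambda$ be the length of a shortest positive cycle of $H$. We show below that $\ell(Z)\le\mu$, so $Z$ uses no reversed rung. If $Z$ uses no rung at all, it encloses a non-empty set of bounded faces and gives a certificate of weight at most $\lambda$, hence exactly $\lambda$. Otherwise it projects to a circulation of positive winding number. The cycle decomposition of this circulation contains a positive cycle of length at most $\mu$, which we return.

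To prove $\ell(Z)\le\mu$, let $C$ be a shortest positive cycle with the fewest edges outside $P$. Unroll the annulus into a row of copies $H_j$ of $H'$, for $j\in\mathbb Z$, where $H_j$ lies between lifts $P_j$ and $P_{j+1}$ of $P$. Then $C$ lifts to a two-way infinite simple path. A \emph{return} is a subpath of it that has both ends on the same $P_j$, has no other vertex on $P_j$, and is not an edge of $P_j$. If there is no return, then the part of the lift from its last vertex on $P_0$ to its last vertex on $P_1$ stays in $H_0$. With one rung it forms a cycle of length $\mu$ in $H''$.

Otherwise let $R$ be a return with the fewest edges, with ends on $P_j$. It lies in a single copy of $H'$, since otherwise it would contain a shorter return. It has fewer edges than $C$, since otherwise it would contain translates of its ends on both $P_{j-1}$ and $P_{j+1}$. So $R$ projects to a proper subpath $C[u,v]$.

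If $u$ preceded $v$ on $P$, then replacing $C[u,v]$ by $P[u,v]$ would give a closed walk of winding number $1$ and length at most $\mu$. This walk would contain a shortest positive cycle with fewer edges outside $P$, contrary to the choice of $C$. Hence $v$ precedes $u$. Then $R$ and the copy of $P[v,u]$ form a cycle of $H'$, whose length is at most $\ell(C[u,v])+\ell(C[v,u])=\mu$.\qed

\subsection{Proof of Lemma~\ref{lem:list}}

The algorithm skips any step below that cannot be carried out. In the analysis we fix $C$ and assume that neither (i) nor (ii) holds.

The first member of $L_w$ is the output $C'$ of Lemma~\ref{lem:short} for $\Gamma_w$. By our assumption, $C'$ is a shortest positive cycle and $C'\ne C$. Let $\mu=\ell(C')$. Every circulation of winding number $1$ has weight at least $\mu$. To establish (iii), it suffices to list a circulation $C'+z$ of weight at most $\ell(C)$ in which $z$ is a certificate of winding number $0$. Fix a dart $e=uv$ of $C'$, and let $H$ be $\Gamma_w$ without the edge of $e$.

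\paragraph{The second member.}
Apply Lemma~\ref{lem:short} to $H$. If the output is a certificate of winding number $0$, list it. If it is a positive cycle $C''$, list $C'+z$ for a layer $z$ of $C''-C'$. Lemma~\ref{lem:layers} provides this layer, since $C'$ and $C''$ are disjoint or lie in the same component. With $y=C'$, all terms on the left of~\eqref{eq:convex} are non-negative, so $\wt{C'+z}\le\ell(C'')$. This proves the lemma unless
\begin{equation}\label{eq:none}
H\text{ has no positive cycle of length at most }\ell(C),
\end{equation}
which we now assume.

\paragraph{The third member.}
By~\eqref{eq:none}, $C$ uses $e$ or its reverse. If it used the reverse, $C+C'$ would be a circulation in $H$ of winding number $2$ and weight at most $2\ell(C)$. Its decomposition would contain two positive cycles, contradicting~\eqref{eq:none}. So $C$ uses $e$.

We claim that $P=C'[v,u]$ is a shortest path in $H$. Any simple $v$-to-$u$ path in $H$ forms a cycle $Q$ with $e$. If $Q$ is positive, then $\ell(Q)\ge\mu$. If it has winding number $0$, then $\ell(Q)\ge\lambda$. If it has winding number $-1$, then $C'+Q$ has winding number $0$ and value $2$ on $e$, so $\mu+\ell(Q)\ge2\lambda$ by Lemma~\ref{lem:layers}. In all cases $\ell(Q)\ge\mu$, which proves the claim.

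In the component of $H$ that contains $P$, give the reverse of each dart $d$ of $P$ the length $-\ell(d)$. Then reduce all lengths using the original distances from $v$. The resulting lengths $\rho$ are non-negative, and vanish on $P$ and its reverse. Every cycle $Z$ of this component satisfies $\wt{C'+Z}=\mu+\rho(Z)$. Find a $\rho$-shortest cycle $Z$ by a planar call. The circulation $C-C'$ is non-zero, lies in this component, and has $\rho$-weight at most $\ell(C)-\mu$. Hence $\wt{C'+Z}\le\ell(C)$.

The cycle $Z$ is not positive. Otherwise $C'+Z$ would contain two positive cycles, only one of which uses the edge of $e$, contradicting~\eqref{eq:none}. If $Z$ has winding number $0$, we list $C'+Z$, and (iii) holds. If it has winding number $-1$, then $C'+Z$ is non-zero and has winding number $0$. We list one of its layers, and (i) holds.\qed

\subsection{Proof of Claim~\ref{cl:bad}}

At most $16m$ bands are not light, and at most $m^2$ light bands are not good. It remains to count the strands of the patches that are not bands.

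Let $\deg(P)$ be the number of copies of gates on the boundary of a patch $P$. It bounds the number of strands of $P$. Each end of a gate is a corner or lies on $\partial U$. Remove small disks around the $O(g)$ corners in the interior of $U$. The gates become disjoint arcs between boundary points, and cutting along them yields the patches, up to homeomorphism. Each such cut raises the Euler characteristic by one. Since $\chi(U)\ge-O(g)$ and $\chi(P)\le1$ for every patch,
\[
\sum_P\bigl(\deg(P)-2\bigr)=2\,(\#\text{gates}-\#\text{patches})\le O(g).
\]
We show that only $O(g)$ patches of degree at most two are not bands. The inequality then bounds the total degree of the patches of degree at least three by $O(g)$, and the claim follows.

Only $O(g)$ patches contain a corner. Only $O(g)$ patches are not disks, because an inner boundary of a patch is a whole cycle of $\partial U$. Any other patch of degree at most two that is not a band has no exit gate or has no entry gate.

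If $P$ has no exit gate, its boundary is a cycle made of darts of $\partial U$ and darts of length zero. This cycle has $\ell'$-length at least $\Lambda$, so there are at most two such patches.

If $P$ has no entry gate, let $\alpha$ be the indicator function of the faces of $U$ outside $P$. Each dart on which $\partial\alpha$ is positive lies in $\partial U$ or is a zero-length dart of a gate of $P$. So $\wt{\partial\alpha}\le k\lambda$. Suppose that some vertex of $S$ has no face of $P$ over it. Then $\beta=\varphi(\alpha)$ has maximum $k$ and minimum $0$, and by~\eqref{eq:coarea} all $k$ of its level sets are minimum cuts. But $\{\beta\ge k\}$ is a proper subset of $S$, contrary to the choice of $S$. Hence $P$ contains a face over every vertex of $S$, and there are at most $k$ such patches.\qed

\subsection{Proof of Claim~\ref{cl:track}}

In counterclockwise order, the boundary of the band consists of the entry gate from $a$ to $b$ on a side $\sigma$, a strand $Q_1$ from $b$ to $y$, the exit gate from $y$ to $z$ on a side $\tau$, and a strand $Q_2$ from $z$ to $a$. Let the link start at the midpoint $x$ of the dart $uu'$. Put $\theta=\theta(x)$ and $\eta=\Lambda/(8m)$. We first prove that the potential drops by almost $\Lambda$ across the band:
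\begin{equation}\label{eq:drop}
\pi(u)-\pi(y)\ge\tfrac78\Lambda .
\end{equation}

Let $R$ be an $\ell'$-shortest path from $o_\sigma$ to $u$. The vertices $u,b,o_\sigma,y$ are distinct and occur in this order on the boundary of $D$. So $R$ meets $Q_1$, say at $v$. Consider the closed walk
\[
W=R[v,u]\circ\sigma[u,b]\circ Q_1[b,v].
\]
We have $\ell'(W)\ge\Lambda$. This is clear if $W$ has a dart of length $\Lambda$. Otherwise $W$ uses no triangulating edge, and it uses $uu'$ but not $u'u$, which is a clockwise dart of an entry side. So $W$ contains a cycle through $uu'$, and every cycle has length at least $\Lambda$.

Since $\sigma[u,b]$ has length zero, it follows that
\[
\dist_{\ell'}(o_\sigma,u)-\dist_{\ell'}(o_\sigma,y)\ \ge\ \ell'(R[v,u])-\ell'(Q_1[v,y])\ \ge\ \Lambda-\ell'(Q_1)\ \ge\ \Lambda-\eta .
\]
For each other entry side the corresponding difference is at least $-\eta$, because $\sigma[u,b]\circ Q_1$ leads from $u$ to $y$. Summing over the $m$ entry sides gives~\eqref{eq:drop}.

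We now trap the level curve between two walks. The walk $Q_2\circ\sigma[a,u]$ from $z$ to $u$ has length at most $\eta$. By~\eqref{eq:lip} and~\eqref{eq:level}, all its vertices have $\pi\ge\pi(u)-\Lambda/8>\theta$.

As the band is good, another light band from $\sigma$ to $\tau$ lies beyond $Q_1$. Let $a^*$, $z^*$ and $Q_2^*$ play for it the roles of $a$, $z$ and $Q_2$. Walk clockwise along $\tau$ from $y$ to $z^*$, at no cost, and then along $Q_2^*$ to $a^*$. This walk also has length at most $\eta$. By~\eqref{eq:lip}, \eqref{eq:drop} and~\eqref{eq:level}, all its vertices have
\[
\pi\le\pi(y)+\tfrac18\Lambda\le\pi(u)-\tfrac34\Lambda<\theta .
\]

Thus a curve of level $\theta$ starts on $\sigma$ between $u$ and $a^*$, and crosses neither walk. The vertices $u,a^*,y,z$ occur in this order on the boundary of $D$, so the curve ends between $u$ and $a^*$ or between $y$ and $z$. It cannot end on an entry side. Hence it ends in the exit gate, and so does the link.\qed

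\subsection{Proof of Claim~\ref{cl:count}}

(a) Suppose that the link from the midpoint $x$ of $uu'$ passes the vertex $v$ of $\sigma$. Then $\theta(x)\le\pi(v)\le\pi(u)<\theta(x)+\frac34\Lambda$. At most two levels satisfy this. The target is $o_\sigma$ or is determined by the level.

(b) Suppose that $j$ of the curves start on one entry side, with levels $\theta_1<\dots<\theta_j$. They are disjoint, and higher levels start earlier on the side. So their high parts are nested, and the high part of the last curve is the smallest. The walk first enters the high part of the first curve from a vertex with $\pi<\theta_1$. At the same step or later, it first enters the high part of the last curve, at a vertex with $\pi\ge\theta_j$. By~\eqref{eq:lip}, $(j-1)\Lambda/2<2m\Lambda$, so $j\le4m$. Now sum over the $m$ entry sides.\qed

\subsection{Proof of Lemma~\ref{lem:frame}}

Section~\ref{sec:analysis} shows that $Y$ is a frame and bounds the time to compute it. Here we bound the lengths of the words. We do this first for a straightened copy of $\partial U$, and then undo the straightening.

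\paragraph{Straightening.}
Push $\partial U$ slightly into $U$, and call the resulting curves $C^\circ$. They avoid the nodes, and they cross $X$ once near each end of a gate that lies on $\partial U$, and nowhere else. In $D$ they consist of one arc for each strand, and possibly some closed curves.

Identify $D$ with a round disk in which the links are straight chords. Replace each arc of $C^\circ$ by the chord with the same ends, and discard the closed curves. The result $\widehat C$ consists of at most $g+3$ disjoint closed curves on $\Sigma$. They bound a region $\widehat U$, in which each patch is replaced by the convex hull of its slightly shortened gates. A link crosses each straightened strand at most once, and a half-edge of $X$ crosses $\widehat C$ at most once.

\paragraph{Paths of links cross $\widehat C$ rarely.}
No link leaves $\widehat U$ through a strand of a good band. If the link starts in that band, this is Claim~\ref{cl:track}. If it starts elsewhere, it would have to enter through the other strand, and so would separate the two gates of the band. It would then cross a link that joins these gates, and such a link exists by Claim~\ref{cl:track}.

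Now consider a link that leaves $\widehat U$ through a bad strand from $p$ to $q$. It starts outside the counterclockwise boundary arc from $p$ to $q$, and ends in this arc. Unless its target is a corner, it follows a level curve that ends in the arc. If this curve also starts in the arc, then the link passes $p$. Otherwise the curve has $p$ in its low part and $q$ in its high part. By Claims~\ref{cl:bad} and~\ref{cl:count}, the links that leave $\widehat U$ therefore have only $\poly(g)$ distinct targets, and each of them leaves $O(g^2)$ times.

Along a simple directed path of links, or along an orbit, the targets are distinct, and entries to $\widehat U$ alternate with exits from it. So each such path or orbit crosses $\widehat C$ at most $\poly(g)$ times. Since orbits are disjoint, it also follows that only $\poly(g)$ orbits cross $\widehat C$ at all.

\paragraph{Few basins are close to $\widehat C$.}
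Orbits are disjoint simple closed curves that avoid the corners and the special edges. An orbit always arrives at a branch on its exit side and leaves on its entry side. Thus all crossings of orbits with a given branch have the same sign.

Cut $\Sigma$ along all orbits, and call the pieces \emph{zones}. A zone that is a disk contains a corner. Indeed, its boundary crosses a branch, and without a corner inside, this branch would cross the boundary again with the opposite sign. So $O(g)$ zones are disks. The Euler characteristics of the zones add up to $\chi(\Sigma)\ge2-2g$. Hence each zone has Euler characteristic at least $-O(g)$, and is bounded by $O(g)$ orbits.

Call a basin \emph{close} if $\widehat C$ crosses one of its links or a half-edge incident to one of its nodes. Only $O(g)$ nodes have no link, so only $O(g)$ basins have no orbit. If a close basin has an orbit, we can go from the crossing to that orbit without meeting any other orbit. So the orbit bounds a zone that $\widehat C$ meets. Since $\widehat C$ has $O(g)$ components and crosses $\poly(g)$ orbits, it meets $\poly(g)$ zones. Therefore only $\poly(g)$ basins are close.

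A simple path in the spanning tree of $N$ visits each basin at most once. Within the basin it consists of at most two directed paths of links, and it uses at most two half-edges incident to the basin. Only close basins contribute crossings, so the path crosses $\widehat C$ at most $\poly(g)$ times. As $Y_0$ consists of $O(g)$ tree paths and $O(g)$ further edges of $N$,
\begin{equation}\label{eq:few}
|Y_0\cap\widehat C|\le\poly(g).
\end{equation}

\paragraph{From $\widehat C$ to $C^\circ$.}
The move from $Y_0$ to $Y$ can be taken so small that it does not change the crossings with $C^\circ$. So we may read the words of $C^\circ$ from $Y_0$. The interior of $D$ contains no node. Thus straightening an arc does not change its word, and by~\eqref{eq:few} a sequence of consecutive whole arcs of $C^\circ$, going at most once around, has a word of length $\poly(g)$.

It remains to treat a part of an arc. Let $v$ be a vertex of a strand from $p$ to $q$. Let $p^\circ$ and $q^\circ$ be the ends of the corresponding arc, and let $v^\circ$ be a point of the arc next to $v$. The length of the word from $p^\circ$ to $v^\circ$ is at most the number of links of $Y_0$ that separate these two points in $D$. Each such link is of one of three kinds:
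\begin{enumerate}
\item It separates $p^\circ$ from $q^\circ$. There are $\poly(g)$ such links by~\eqref{eq:few}.
\item It passes $p$, $q$ or $v$. These links have at most nine targets by Claim~\ref{cl:count}(a).
\item It follows a level curve that separates $v$ from both $p$ and $q$. Then either $p$ is in the low part and $v$ in the high part, or $v$ is in the low part and $q$ in the high part. These links have at most $8m^2$ targets by Claim~\ref{cl:count}(b).
\end{enumerate}
Only $O(g)$ links of $Y_0$ share a target, so the total is $\poly(g)$. A closed curve of $C^\circ$ inside $D$ has the empty word, and its parts are treated in the same way with $p=q$. Hence every part of $C^\circ$ between two points of the form $v^\circ$ has a word of length $\poly(g)$.

\paragraph{From $C^\circ$ to $\partial U$.}
Join each vertex $v$ of $\partial U$ to $v^\circ$ by a short segment, which crosses $Y$ at most $O(g)$ times. These segments divide the thin strips between $\partial U$ and $C^\circ$ into quadrilaterals, one for each dart. Only $O(g)$ quadrilaterals contain a vertex of $Y$.

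Take a walk that goes at most once around a cycle of $\partial U$, and remove the darts of these quadrilaterals. Each removed dart has a word of length $\poly(g)$. Each of the $O(g)$ remaining pieces is homotopic in $\Sigma^*$ to a part of $C^\circ$ with a short segment at each end. The word of the whole walk thus has length at most some $K=\poly(g)$ that does not depend on the input.\qed

\section{Shortest Cycles on Orientable Surfaces}\label{sec:girth}

We end with the companion problem. Here a cycle is an ordinary directed cycle of the input graph, with any number of arcs. In a planar graph a shortest one can be found in $O(n\log\log n)$ time~\cite{MNNW}. Spirals do not arise for this problem, so it is enough to combine the shortcutting argument of~\cite[Lemma~1]{MNNW} with the crossing sequences of Kutz~\cite{Kutz}. Erickson and Wang~\cite{EWang} have also run the planar algorithm on parts of a covering space.

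\begin{theorem}
In a directed graph with $n$ vertices and arcs and with non-negative arc lengths, embedded on an orientable surface of genus $g$, a shortest cycle can be found in $g^{O(g)}n\log\log n$ time.
\end{theorem}

\begin{proof}
Assume that the graph is weakly connected. Beside each arc add a reverse arc that is longer than all the original arcs together. Compute a shortest path tree from any root, and let $X$ consist of the leftover arcs and the tree paths from the root to their endpoints. This cut graph splits into $O(g)$ branches, each a leftover arc or a directed tree path.

Let $C$ be a shortest cycle with the fewest arcs outside the tree. If $u$ and $v$ lie on $C$ and $u$ is a proper ancestor of $v$, then $C[u,v]$ is the tree path. Otherwise, substituting the tree path would give a closed walk that contains a shortest cycle with fewer arcs outside the tree. So $C$ meets each tree branch in at most one subpath. Move the ends of the branches into adjacent faces, and shift each branch slightly to one side. Then $C$ crosses each shifted branch $O(1)$ times, and has $O(g)$ crossings in all.

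Define words and covers by the shifted cut graph. Try each of the $g^{O(g)}$ sequences $a_1,\dots,a_j$ of $j=O(g)$ signed crossings, and let $w$ be its word. The lifts $(v,\langle w\rangle a_1\cdots a_i)$ with $0\le i\le j$ induce a planar graph of size $O(gn)$, in which we find a shortest cycle. Every cycle of such a graph projects to a closed walk of the same length, and $C$ lifts to a cycle in one of them. So the shortest of the projected walks contains a shortest cycle. If that cycle uses an added arc, the input has no cycle.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Cen} R.~Cen, J.~Li, D.~Nanongkai, D.~Panigrahi, K.~Quanrud, and T.~Saranurak. Minimum cuts in directed graphs via partial sparsification. In \emph{FOCS}, 2021.

\bibitem{CFN} P.~Chalermsook, J.~Fakcharoenphol, and D.~Nanongkai. A deterministic near-linear time algorithm for finding minimum cuts in planar graphs. In \emph{SODA}, 2004.

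\bibitem{CEFN} E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri. Minimum cuts in surface graphs. \emph{SIAM J. Comput.}, 2023. arXiv:1910.04278.

\bibitem{CEN} E.~W. Chambers, J.~Erickson, and A.~Nayyeri. Homology flows, cohomology cuts. \emph{SIAM J. Comput.}, 2012.

\bibitem{CFNcount} E.~W. Chambers, K.~Fox, and A.~Nayyeri. Counting and sampling minimum cuts in genus $g$ graphs. In \emph{SoCG}, 2013.

\bibitem{Epp} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA}, 2003.

\bibitem{EFL} J.~Erickson, K.~Fox, and L.~Lkhamsuren. Holiest minimum-cost paths and flows in surface graphs. In \emph{STOC}, 2018.

\bibitem{EFN} J.~Erickson, K.~Fox, and A.~Nayyeri. Global minimum cuts in surface embedded graphs. In \emph{SODA}, 2012.

\bibitem{EWang} J.~Erickson and Y.~Wang. Topologically trivial closed walks in directed surface graphs. arXiv:1812.01564, 2018.

\bibitem{EW} J.~Erickson and K.~Whittlesey. Greedy optimal homotopy and homology generators. In \emph{SODA}, 2005.

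\bibitem{FLSW} H.~Fleischmann, J.~Li, T.~Saranurak, and B.~Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898, 2026.

\bibitem{GH} I.~Gholami and M.~Hajiaghayi. Linear minimum cut and near-linear single-source shortest paths. arXiv:2611.34911, 2026.

\bibitem{Hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Inform. Process. Lett.}, 1981.

\bibitem{HKRS} M.~R. Henzinger, P.~N. Klein, S.~Rao, and S.~Subramanian. Faster shortest-path algorithms for planar graphs. \emph{J. Comput. Syst. Sci.}, 1997.

\bibitem{INSW} G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, and C.~Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. In \emph{STOC}, 2011.

\bibitem{Kutz} M.~Kutz. Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time. In \emph{SoCG}, 2006.

\bibitem{LS} J.~\L\k{a}cki and P.~Sankowski. Min-cuts and shortest cycles in planar graphs in $O(n\log\log n)$ time. In \emph{ESA}, 2011.

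\bibitem{LL} H.-C. Liang and H.-I Lu. Minimum cuts and shortest cycles in directed planar graphs via noncrossing shortest paths. \emph{SIAM J. Discrete Math.}, 2017.

\bibitem{MNNW} S.~Mozes, C.~Nikolaev, Y.~Nussbaum, and O.~Weimann. Minimum cut of directed planar graphs in $O(n\log\log n)$ time. In \emph{SODA}, 2018. arXiv:1512.02068.

\bibitem{Reif} J.~H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2n)$ time. \emph{SIAM J. Comput.}, 1983.

\bibitem{TM} S.~Tazari and M.~M\"uller-Hannemann. Shortest paths in linear time on minor-closed graph classes, with an application to Steiner tree approximation. \emph{Discrete Appl. Math.}, 2009.

\end{thebibliography}

\end{document}
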